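\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{exa}[lemma]{Example}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\NN}{\mathcal N}
\newcommand{\BB}{\mathfrak B}
\newcommand{\Ss}{\mathcal S}
\newcommand{\bU}{\mathbf U}
\newcommand{\bu}{\mathbf u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\tPi}{\widetilde\Pi}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
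\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[Quantum subgroups at even and odd roots of one]
{Quantum subgroups of twisted reductive quantum groups at even and odd roots of one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected complex reductive group with simply connected derived subgroup, and let $q$ be a root of unity such that the order of $q^2$ exceeds the lacing number of $G$. We classify the Hopf algebra quotients of the quantum function algebra of $G$ twisted by an arbitrary bicharacter. Earlier work treats odd orders, or $G=SL_2$. In those cases our theorem also corrects the existing parametrizations.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group whose derived subgroup is simply connected, and let $q\in\CC$ be a root of unity. Every bicharacter $\sigma$ of the character lattice deforms the product of the quantum function algebra $\OO_q(G)$ and yields a Hopf algebra $\OO_q^\sigma(G)$, see \cite{HLT}. We classify its Hopf algebra quotients, or \emph{quantum subgroups}, under the single assumption
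\begin{equation}\label{H}\tag{H}
\ord(q^2)>d_i\quad\text{for all }i,
\end{equation}
where the $d_i\in\{1,2,3\}$ are the least symmetrizers of the Cartan matrix. This leaves out $q=\pm1$, $q^4=1$ if $G$ is not simply laced, and $q^6=1$ if $G$ has a factor of type $G_2$. We make no claim for those values.

The study of quantum subgroups began with Podle\'s \cite{Po} in the compact setting. At roots of unity, the results closest to ours are
\begin{itemize}
\item[$\triangleright$] M\"uller's work \cite{Mu} on finite-dimensional quotients for $GL_n$ and $SL_n$ at odd order;
\item[$\triangleright$] the subgroup data of Andruskiewitsch and Garc\'ia \cite{AG}, for $G$ simple and $q$ of odd order $\ell$, prime to $3$ in type $G_2$, and their analogue \cite{Ga} for two-parameter $GL_n$;
\item[$\triangleright$] the twisted subgroup data of Garc\'ia and Guti\'errez \cite{GG}, for $G$ and $q$ as in \cite{AG} and the twists of Costantini and Varagnolo \cite{CV}, which satisfy $\sigma^\ell=1$;
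\item[$\triangleright$] the papers \cite{BN,BY} on $q=-1$ in types $A_1$ and $A_2$;
\item[$\triangleright$] the recent treatment of $SL_2$ at even order by Garc\'ia and Vallejos \cite{GV}.
\end{itemize}
We know of no classification in higher rank at an even order greater than $2$. Here is our main result.

\begin{mtheorem}\label{main}
Assume \eqref{H} and let $\sigma$ be any bicharacter. The following sets correspond bijectively:
\begin{enumerate}
\item[$(a)$] the Hopf ideals of $\OO_q^\sigma(G)$;
\item[$(b)$] the subgroup pairs $(W,\Gamma)$.
\end{enumerate}
\end{mtheorem}

Subgroup pairs are introduced in Definition \ref{def:pair}. The entry $W$ is a space of skew-primitive elements. If all $q^{2d_i}$ have order at least $4$, it amounts to a set of simple and negative simple roots. The entry $\Gamma$ is a closed subgroup of an explicit algebraic group $P_W$. It must contain one given diagonalizable group and be normalized by another. Theorem \ref{main} is the union of Theorems \ref{thm:constr} and \ref{thm:conv}.

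Compared with \cite[Theorem 1]{GG}, we allow even orders, reductive groups, and twists of any order, finite or not. The answer also differs from the earlier ones where they overlap. Some data of \cite{AG,GG} are not realized by a quotient (Remark \ref{rmk:AG}). There are continuous families of spaces $W$ at orders $3$ and $4$ (Examples \ref{ex:3} and \ref{ex:sl2}). The normalizer condition, absent from the data of \cite{GV}, is needed already for $SL_2$ (Example \ref{ex:sl2}). None of these classifications is used in our proofs.

The plan of passing from the Frobenius--Lusztig kernel to a regular subgroup, and then to a classical subgroup, comes from \cite{Mu,AG,GG}. There it rests on a central Frobenius subalgebra, which is not available here. Our substitute has three steps. The $R$-matrix shows that any quantum subgroup lies in the expected regular subgroup up to a nilpotent ideal (Lemma \ref{lem:nil}). An argument modelled on Cartier's theorem shows that the Frobenius subalgebra does not meet this ideal (Lemma \ref{lem:cartier}). Flat descent then determines the quotient. The use of normal matrix coefficients modulo prime ideals follows \cite{Jo,HLT}, and the idea of making a Frobenius subalgebra classical by a toral twist appears in \cite{Ne}.

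Section \ref{sec:qg} collects what we need about $\OO_q^\sigma(G)$. Section \ref{sec:fl} deals with its Frobenius--Lusztig kernel, and Section \ref{sec:sub} contains the classification.

\subsection*{Conventions and Preliminaries}
We work over $\CC$ and follow \cite{Mo} for Hopf algebras. The antipode is $\Ss$, and $H^+=\ker\eps$. We write $\ad(x)(a)=x_{(1)}a\Ss(x_{(2)})$, and $x\rightharpoonup a=a_{(1)}x(a_{(2)})$ for $x\in H^*$. Annihilators between $H$ and $H^*$ are denoted by $\perp$. A functional \emph{kills} a subspace if it vanishes on it. Two general theorems will be used.

\begin{itemize}
\item[(KT)] \cite{KT}, \cite[8.3.1]{Mo}. Let $\pi:H\to\overline H$ be a surjective Hopf algebra map with $\dim\overline H<\infty$, and let $H_0=H^{\mathrm{co}\,\pi}$. Then $H$ is a finitely generated right $H_0$-module, and the Galois map $H\ot_{H_0}H\to H\ot\overline H$ is bijective. In particular $\ker\pi=H_0^+H$.
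\item[(S)] \cite[Theorem 4.5]{Sk}. A residually finite-dimensional noetherian Hopf algebra is left and right faithfully flat over every noetherian Hopf subalgebra.
\end{itemize}

If $\fn$ is a Hopf ideal of $H$, then $\bigoplus_k\fn^k/\fn^{k+1}$ is a graded Hopf algebra. Each summand is a Hopf module over $H/\fn$, hence free on either side. The next lemma is a form of Takeuchi's descent \cite{Ta}.

\begin{lemma}\label{lem:descent}
Let $H$ be flat as a left module over a Hopf subalgebra $Y$.
\begin{enumerate}
\item[$(i)$] If $\NN\subseteq HY^+$ is a Hopf ideal with $\Ss(\NN)=\NN$, then $\NN=(\NN\cap Y)H$.
\item[$(ii)$] The functor $M\mapsto M/MY^+$ is exact on the category $\mathcal M_Y^H$ of relative Hopf modules.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Applying $\Ss$ gives $\NN\subseteq Y^+H$. The map $H\ot H\to (H/\NN)\ot_YH$, $a\ot b\mapsto a\Ss(b_{(1)})\ot b_{(2)}$, vanishes on $\NN\ot H+H\ot Y^+H$ and sends $\Delta(b)$ to $1\ot b$. So $1\ot b=0$ for $b\in\NN$. By flatness, $b\mapsto1\ot b$ embeds $H/(\NN\cap Y)H$ in $(H/\NN)\ot_YH$.

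$(ii)$ The map $m\ot a\mapsto\overline{m}_{(0)}\ot m_{(1)}a$ is an isomorphism $M\ot_YH\to(M/MY^+)\ot H$, with inverse $\overline m\ot a\mapsto m_{(0)}\ot\Ss(m_{(1)})a$.
\end{proof}

Let $T$ be a maximal torus of $G$ with character lattice $X$, so $T=\Hom(X,\CC^\times)$. Let $\Pi=\{\alpha_1,\dots,\alpha_n\}$ be the simple roots, $\tPi=\Pi\cup-\Pi$ and $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$. Choose $\varpi_i\in X$ with $\langle\varpi_i,\alpha_j^\vee\rangle=\delta_{ij}$. Put $q_i=q^{d_i}$ and $\ell_i=\ord(q_i^2)$. By \eqref{H},
\begin{equation}\label{eq:ell}
\ell_i\ge2\quad\text{and}\quad \ell_i>-a_{ij}\qquad\text{for all }i,j.
\end{equation}
For $\beta=\pm\alpha_i$ we write $\ell_\beta=\ell_i$ and $\beta^*=\ell_i\beta$. For $I\subseteq\tPi$ let $Q_I^*=\sum_{\beta\in I}\ZZ\beta^*$, and let $Q^*=Q^*_{\tPi}$.

\section{Twisted quantum groups}\label{sec:qg}

\subsection{The function algebra}
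By a \emph{$G_q$-module} we mean a finite-dimensional $X$-graded module over Lusztig's divided power algebra at $q$, that is, a unital module over $\dot U$ as in \cite{L2}. Their matrix coefficients $c_{f,m}$ span the Hopf algebra $\OO_q(G)$. The dual algebra contains $E_i^{(k)}$, $F_i^{(k)}$ and the group $T$. We view $K_i$ as the element of $T$ with $\lambda(K_i)=q_i^{\langle\lambda,\alpha_i^\vee\rangle}$. The coproduct is $\Delta E_i=E_i\ot1+K_i\ot E_i$ and $\Delta F_i=F_i\ot K_i^{-1}+1\ot F_i$.

If $f\in(M_\lambda)^*$ and $m\in M_\mu$, we give $c_{f,m}$ the \emph{degree} $(\lambda,\mu)$. Let $\sigma:X\times X\to\CC^\times$ be a bicharacter. Then $\OO=\OO_q^\sigma(G)$ is the coalgebra $\OO_q(G)$, with the product of elements of degrees $(\lambda,\mu)$ and $(\lambda',\mu')$ multiplied by
\[
\sigma(\lambda,\lambda')\,\sigma(\mu,\mu')^{-1}.
\]
The algebras of \cite{CV,GG} arise from $\sigma(\lambda,\mu)=q^{(\varphi\lambda,\mu)/2}$. Neither the algebra $\OO^*$ nor the homogeneous ideals of $\OO$ depend on $\sigma$. Since $\Ss^2$ is a nonzero scalar in each degree, every Hopf ideal satisfies $\Ss(\II)=\II$.

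\subsection{Skew-primitive generators}
Define $x_\beta\in\OO^*$ and $g_\beta\in T$, for $\beta=\pm\alpha_i$, by
\[
x_{\alpha_i}=E_i\,\sigma(\alpha_i,-)^{-1},\qquad x_{-\alpha_i}=F_iK_i\,\sigma(\alpha_i,-),\qquad
g_\beta=K_i\,\frac{\sigma(-,\beta)}{\sigma(\beta,-)}.
\]
In $\OO^\circ$ we have $\Delta x_\beta=x_\beta\ot1+g_\beta\ot x_\beta$ and $tx_\beta t^{-1}=\beta(t)x_\beta$ for $t\in T$. Moreover $g_\beta g_{-\beta}=K_i^2$, and $p_\beta:=\beta(g_\beta)=q_i^{\pm2}$ has order $\ell_\beta$. The definitions give
\begin{gather}
\gamma(g_\beta)\,\beta(g_\gamma)=
\begin{cases}p_\beta^{a_{ij}}&\text{if }(\beta,\gamma)=\pm(\alpha_i,\alpha_j),\\ 1&\text{if $\beta,\gamma$ have opposite signs,}\end{cases}\label{eq:braid}\\
\ad(x_{\alpha_i})(x_{-\alpha_j})=\delta_{ij}\,\frac{\sigma(\alpha_i,\alpha_i)}{q_i-q_i^{-1}}\,(K_i^2-1).\label{eq:link}
\end{gather}
Let $V$ be the span of the $x_\beta$. We grade it by $T$, placing $x_\beta$ in $V_{g_\beta}$.

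Since $K_i^{2\ell_i}=1$, there is a homomorphism $Q^*\to T$, $\nu\mapsto h_\nu$, with $h_{\beta^*}=g_\beta^{\ell_\beta}$ for all $\beta\in\tPi$. By \eqref{eq:braid},
\begin{equation}\label{eq:alt}
\gamma(h_{\beta^*})\,\beta^*(g_\gamma)=1\quad(\beta,\gamma\in\tPi),\qquad \nu(h_\nu)=1\quad(\nu\in Q^*).
\end{equation}

Let $x_\beta^{(k)}$ be the divided power $x_\beta^k/(k)_{p_\beta}!$, formed for generic $q$ and then specialized. Up to a nonzero scalar it is $E_i^{(k)}$ or $F_i^{(k)}$ times an element of $T$. Put $y_\beta=x_\beta^{(\ell_\beta)}$. Then $x_\beta^{\ell_\beta}=0$, the elements $x_\beta,y_\beta$ generate all the $x_\beta^{(k)}$, and
\begin{equation}\label{eq:Dy}
\Delta y_\beta=y_\beta\ot1+h_{\beta^*}\ot y_\beta+\sum_{0<k<\ell_\beta}x_\beta^{(k)}g_\beta^{\ell_\beta-k}\ot x_\beta^{(\ell_\beta-k)}.
\end{equation}
For generic $q$, one computes $\ad(x_\beta)^{\ell_\beta}$ from the Serre relations, \eqref{eq:ell}, \eqref{eq:link} and the rule $\ad(x_\beta)(x_\beta^kt)=(1-p_\beta^k\beta(t))x_\beta^{k+1}t$. After specializing, we get
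\begin{equation}\label{eq:ady}
\begin{gathered}
\ad(y_\beta)(x_\gamma)=0\quad(\gamma\ne-\beta),\qquad
\ad(y_\beta)(x_{-\beta})\in\CC\,x_\beta^{\ell_\beta-1}g_\beta g_{-\beta},\\
\ad(y_\beta)(t)=(1-\beta^*(t))\,y_\beta t\quad(t\in T).
\end{gathered}
\end{equation}

Part $(ii)$ below is the quantum form of Curtis's theorem, for fundamental weights.

\begin{lemma}\label{lem:curtis}
\begin{enumerate}
\item[$(i)$] In a $G_q$-module, the vectors annihilated by $V$ form a submodule.
\item[$(ii)$] In the simple module $L$ of highest weight $\varpi_i$, the common kernel of the $E_j$ is the highest weight line.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:Dy} and \eqref{eq:ady}, $y_\beta x_\gamma-\gamma(h_{\beta^*})x_\gamma y_\beta$ lies in the algebra generated by $x_\beta$, $x_\gamma$ and $T$. Its weight $\beta^*+\gamma$ is nonzero, so it annihilates every vector annihilated by $V$. This gives $(i)$.

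The lowest weight vector of the simple module $L^*$ is annihilated by the $y_{\alpha_j}$, as $\ell_j\ge2$. Hence the subspace it generates under the $x_{\alpha_j}$ is stable under $T$ and the $y_{\alpha_j}$, and equals $L^*$. So $\sum_jE_jL^*$ has codimension one, which is $(ii)$.
\end{proof}

\subsection{The Frobenius subalgebra}\label{ss:frob}
Let $T_0$ be the finite group generated by the $K_i^2$, and let $X^*=T_0^\perp\subseteq X$. Let $G^*$ be the connected reductive group with character lattice $X^*$, simple roots $\alpha_i^*$ and simple coroots $\alpha_i^\vee/\ell_i$. Denote by $Z\subseteq\OO$ the Hopf subalgebra spanned by the coefficients of the $G_q$-modules annihilated by $V$.

By \eqref{eq:ell}, Lusztig's quantum Frobenius \cite[35.1.7--35.1.9]{L2} applies. Together with \cite[33.2.3]{L2}, it says the following. Put $k_i=K_i^{\ell_i}$, and choose $m_i\in\{0,1\}$ with $m_i\ne m_j$ for adjacent $i,j$. Then, for suitable signs, the operators
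\[
\pm E_i^{(\ell_i)}k_i^{m_i},\qquad \pm F_i^{(\ell_i)}k_i^{1-m_i}
\]
act on the modules annihilated by $V$ as Chevalley generators of $\Lie G^*$. This identifies these modules with the rational $G^*$-modules. We record two consequences.

\begin{itemize}
\item[(F1)] $Z=\OO(G^*)$ as bigraded coalgebras, and the two products of any pair of homogeneous elements differ by a nonzero scalar.
\item[(F2)] On these modules, $y_\beta$ is a nonzero multiple of a Chevalley generator times an element of $T$. After rescaling, the $y_\beta$ and $\Lie T$ satisfy the Chevalley--Serre relations of $\Lie G^*$, with $[y_\beta,a]$ read as $y_\beta a-h_{\beta^*}ah_{\beta^*}^{-1}y_\beta$.
\end{itemize}
Indeed, (F2) follows by substitution. For (F1) we may take $\sigma=1$. Either generator $e$ with index $i$ acts on a tensor product by $e\ot k_i^{m_i}+k_i^{1-m_i}\ot e$. This is conjugate to the classical action by any function $\phi:X^*\times X^*\to\{\pm1\}$ with
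\[
\phi(\lambda+\alpha_i^*,\mu)=\mu(k_i)^{m_i}\phi(\lambda,\mu),\qquad \phi(\lambda,\mu+\alpha_j^*)=\lambda(k_j)^{1-m_j}\phi(\lambda,\mu).
\]
Such a function exists because $\alpha_j^*(k_i)=\alpha_i^*(k_j)$, and this sign is $1$ unless $i,j$ are adjacent.

For $I\subseteq\tPi$, let $V_I$ be the span of the $x_\beta$ with $\beta\in I$. Let $\Sigma_I\subseteq T$ be the closed subgroup generated by the corresponding $g_\beta$. Let $D_I\subseteq\OO^\circ$ be the Hopf subalgebra generated by $T$ and the $x_\beta,y_\beta$ with $\beta\in I$. For $\eta\in X$, let $r_\eta$ be the operator that multiplies an element of degree $(\lambda,\mu)$, with $\lambda-\mu\in Q^*$, by $\eta(h_{\lambda-\mu})$.

\begin{lemma}\label{lem:comm}
Let $M,N$ be finite-dimensional $X$-graded $D_I$-modules with $V_IM=0$. Let $z$ be a coefficient of $M$, and let $b$ be a coefficient of $N$ of degree $(\lambda',\mu')$, where $\lambda'-\mu'=\sum_{\beta\in I}n_\beta\beta$. Put $s=\prod g_\beta^{-n_\beta}\in\Sigma_I$. As functions on $D_I$,
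\begin{equation}\label{eq:comm}
b\,z=r_{\lambda'}(s\rightharpoonup z)\,b.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:link}, the weights of $M$ lie in
\[
X_I=\{\mu\in X:\ \mu(K_i^2)=1\text{ whenever }\alpha_i,-\alpha_i\in I\}.
\]
By \eqref{eq:alt}, there is a function $\rho:X_I\times X\to\CC^\times$ such that, for $\beta\in I$,
\[
\rho(\mu,\mu'+\beta)=\mu(g_\beta)^{-1}\rho(\mu,\mu'),\qquad \rho(\mu+\beta^*,\mu')=\mu'(h_{\beta^*})\rho(\mu,\mu').
\]
The last sum in \eqref{eq:Dy} acts by zero on $M\ot N$ and on $N\ot M$. So the map $M_\mu\ot N_{\mu'}\ni m\ot m'\mapsto\rho(\mu,\mu')\,m'\ot m$ commutes with $T$, $x_\beta$ and $y_\beta$. For $z$ of degree $(\lambda,\mu)$ this gives $\rho(\mu,\mu')\,bz=\rho(\lambda,\lambda')\,zb$, which is \eqref{eq:comm}.
\end{proof}

Taking $I=\tPi$, we see that \eqref{eq:comm} holds in $\OO$ for all $z\in Z$.

\subsection{Extremal matrix coefficients}\label{ss:R}
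The braiding of $G_q$-modules \cite[Chapter 32]{L2} makes $\OO$ coquasitriangular:
\begin{equation}\label{eq:cqt}
\mathbf r(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}=b_{(1)}a_{(1)}\,\mathbf r(a_{(2)},b_{(2)}).
\end{equation}
For $a$ of degree $(\lambda',\mu')$ and $b$ of degree $(\lambda,\mu)$, the form is
\begin{equation}\label{eq:r}
\mathbf r(a,b)=\frac{\sigma(\lambda,\lambda')}{\sigma(\mu',\mu)}\,q^{-(\mu,\mu')}\,\Theta(b\ot a).
\end{equation}
Here $q^{-(\mu,\mu')}$ is the usual bicharacter, defined with a fixed root of $q$. The quasi-$R$-matrix $\Theta=1-\sum_j(q_j-q_j^{-1})F_j\ot E_j+\cdots$ has components in $U^-_{-\nu}\ot U^+_\nu$. The map $l:\OO\to\OO^*$, $l(b)=\mathbf r(-,b)$, reverses products. The operators $l(b)$ are triangular in a weight basis of any $G_q$-module, and their diagonal entries, as functions of $b$, belong to $T$.

For $\beta=-\alpha_i$, let $L_\beta$ be the simple module of highest weight $\varpi_i$, with highest weight vector $v_\beta$. For $\beta=\alpha_i$, let $L_\beta$ be the simple module of lowest weight $-\varpi_i$, with lowest weight vector $v_\beta$. In both cases $x_\beta v_\beta\neq0$, while $x_\gamma v_\beta=y_\gamma v_\beta=0$ for $\gamma\ne\beta$. Write $c_f=c_{f,v_\beta}$ for $f\in L_\beta^*$.

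Let $\beta=-\alpha_i$. Then $b\cdot f=f\circ l(b)$ is a left action of $\OO$ on $L_\beta^*$, and $l(b)v_\beta=\kappa(b)v_\beta$ for some $\kappa\in T$. With $a=c_f$, relation \eqref{eq:cqt} becomes the first of the two equivalent identities
\begin{equation}\label{eq:key}
c_{b_{(1)}\cdot f}\;b_{(2)}=(\kappa\rightharpoonup b)\,c_f,\qquad
c_{b\cdot f}=(\kappa\rightharpoonup b_{(1)})\,c_f\,\Ss(b_{(2)}).
\end{equation}
The same holds for $\beta=\alpha_i$ with the reversed braiding, which exchanges the roles of the $E_j$ and the $F_j$.

\section{Twisted Frobenius--Lusztig kernels}\label{sec:fl}

Let $\bU\subseteq\OO^\circ$ be the Hopf subalgebra generated by $V$ and $T$. As an algebra it does not depend on $\sigma$. The \emph{twisted Frobenius--Lusztig kernel} $\bu$ is the subalgebra generated by $V$. It contains $T_0$ by \eqref{eq:link}, but it need not be a Hopf subalgebra.

\subsection{Subalgebras of $\bU$}
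The space $V$ is a Yetter--Drinfeld module over $\CC T$. Under \eqref{H}, the subalgebras generated by $V_\Pi$ and $V_{-\Pi}$ are the finite-dimensional Nichols algebras $\BB(V_{\pm\Pi})$, and multiplication
\[
\BB(V_{-\Pi})\ot\BB(V_\Pi)\ot\CC T\to\bU
\]
is bijective. See \cite{L1} and \cite[\S5]{Le} for $\sigma=1$; twisting preserves Nichols algebras \cite{AS}. Thus $\bU$ is obtained from $\BB(V)\#\CC T$ by deforming only the cross relations, as in \eqref{eq:link}. By Masuoka's theorem \cite{Ma}, such a Hopf algebra is a $2$-cocycle deformation of $\BB(V)\#\CC T$, through a coalgebra isomorphism that fixes $V$ and $T$.

The next statement is \cite[Corollary 1.12]{AG} for $\bU$. We give a proof.

\begin{prop}\label{prop:sub}
The map $Y\mapsto(Y\cap V,Y\cap T)$ is a bijection from the Hopf subalgebras of $\bU$ to the pairs $(W,\Sigma)$, where $\Sigma\le T$ and $W$ is a $\Sigma$-stable graded subspace of $\bigoplus_{g\in\Sigma}V_g$. Its inverse sends $(W,\Sigma)$ to the algebra $\bU(W,\Sigma)$ generated by $W$ and $\Sigma$.
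\end{prop}

\begin{proof}
A cocycle deformation does not change the set of Hopf subalgebras, so we work in $\BB(V)\#\CC T$. Each pair is realized there by $\BB(W)\#\CC\Sigma$.

Conversely, let $Y$ be a Hopf subalgebra, $W=Y\cap V$ and $\Sigma=Y\cap T$. For $w=\sum w_g\in W$ we have $\Delta w=w\ot1+\sum g\ot w_g$. So $w_g\in W$, and $g\in\Sigma$ if $w_g\ne0$. Thus $(W,\Sigma)$ is a pair as stated. For the coradical filtration, $\gr Y=R\#\CC\Sigma$, where $R\subseteq\BB(V)$ is a graded braided Hopf subalgebra with $R(1)=W$.

The iterated coproduct identifies $\BB^k(V)$ with the image of the quantum symmetrizer $\Omega_k$ on $V^{\ot k}$, and it maps $R(k)$ into $W^{\ot k}$. Project $V$ onto $\bigoplus_{g\in\Sigma}V_g$, and then onto $W$ by a graded $\Sigma$-linear map. This projection is compatible with the braidings, so $\Omega_k(V^{\ot k})\cap W^{\ot k}=\Omega_k(W^{\ot k})$. Hence $R=\BB(W)$ and $Y=\BB(W)\#\CC\Sigma$.
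\end{proof}

\begin{definition}
Let $W\subseteq V$ be a graded subspace. Let $\Sigma_W\subseteq T$ be the closed subgroup generated by the $g$ with $W_g\neq0$, and let $T_W$ be the stabilizer of $W$ in $T$. We call $W$ \emph{admissible} if $\Sigma_W\subseteq T_W$. We put $I(W)=\{\beta\in\tPi: x_\beta\in W\}$.
\end{definition}

The \emph{type} of a Hopf ideal $\II$ of $\OO$ is $(W,\Sigma)=(\II^\perp\cap V,\ \II^\perp\cap T)$. The group $\Sigma$ is closed. So Proposition \ref{prop:sub} gives $\Sigma_W\subseteq\Sigma\subseteq T_W$ and $\II^\perp\cap\bU=\bU(W,\Sigma)$.

\begin{lemma}\label{lem:adm}
Each $V_I$ is admissible. If $\ell_i\geq4$ for all $i$, there are no other admissible subspaces.
\end{lemma}

\begin{proof}
The first claim is clear. Let $W$ be admissible and not of this form. Then some $g$ has a repeated eigenvalue on $V_g$. So there are $\beta\ne\gamma$ with $g_\beta=g_\gamma=g$ and $\beta(g)=\gamma(g)=p_\beta$. Take $\beta$ at least as long as $\gamma$. Then \eqref{eq:braid} gives $p_\beta^2\in\{1,p_\beta^{-1}\}$, so $\ell_\beta\le3$.
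\end{proof}

\subsection{The quotient by the Frobenius subalgebra}
For untwisted semisimple groups, versions of $(ii)$ below are in \cite{ArG,Ne}.

\begin{prop}\label{prop:kernel}
\begin{enumerate}
\item[$(i)$] $Z$ is noetherian, and $\OO$ is a finite $Z$-module on both sides. If $\sigma=1$, then $\OO$ is finite over a finitely generated central subalgebra.
\item[$(ii)$] $(\OO Z^+)^\perp=\bu$ and $\bU=\bigoplus_{t\in T/T_0}\bu t$.
\end{enumerate}
\end{prop}

\begin{proof}
First let $\sigma=1$. The $E_i,F_i,K_i$ generate a finite-dimensional Hopf subalgebra $\bu_1\subseteq\bU$. The coinvariants of $\OO\to\bu_1^*$ lie in $Z$, by Lemma \ref{lem:curtis}$(i)$. By (KT), $\OO$ is a finite right $Z$-module and $\bu_1^\perp\subseteq Z^+\OO$. Applying $\Ss$, we obtain $(\OO Z^+)^\perp\subseteq\bu_1$.

Homogeneous module generators remain generators for every $\sigma$, and on both sides by \eqref{eq:comm}. By (F1) and \eqref{eq:comm}, $Z$ is generated by finitely many homogeneous elements that commute up to scalars, so it is noetherian. For $\sigma=1$ the scalars in \eqref{eq:comm} are signs, so the squares of these generators are central. This proves $(i)$.

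Now let $\sigma$ be arbitrary. The finite-dimensional space $(\OO Z^+)^\perp$ consists of the $x$ with $x(az)=x(a)\eps(z)$ for $a\in\OO$ and $z\in Z$. It is spanned by functionals supported on the degrees $(\lambda,\mu)$ with a fixed difference $\nu=\lambda-\mu$. For such an $x$, the functional $x\,\sigma(\nu,-)$ satisfies the same equation for the untwisted product. Hence $x\in\bU$.

Finally, $\bU=\sum_t\bu t$, and each $x\in\bu t$ satisfies $x(az)=x(a)t(z)$. Distinct cosets of $T_0$ give distinct characters of $Z$, and $(ii)$ follows.
\end{proof}

We write $\bu(W,\Sigma)=\bU(W,\Sigma)\cap\bu$. By $(ii)$, this is the algebra generated by $W$ and $\Sigma\cap T_0$. For a quotient $A$ of $\OO$, let $Z_A$ denote the image of $Z$.

\begin{cor}\label{cor:rigid}
Let $\II\subseteq\II'$ be Hopf ideals of the same type with $\II\cap Z=\II'\cap Z$. If $A=\OO/\II$ is a flat left $Z_A$-module, then $\II=\II'$.
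\end{cor}

\begin{proof}
Both $\II+\OO Z^+$ and $\II'+\OO Z^+$ have annihilator $\bu(W,\Sigma)$. So $\II'/\II\subseteq AZ_A^+$, and Lemma \ref{lem:descent}$(i)$ applies.
\end{proof}

\subsection{The adjoint coaction}\label{ss:adj}
The subspace $\OO Z^+$ is stable under the coaction $a\mapsto a_{(1)}\Ss(a_{(3)})\ot a_{(2)}$. Dually, $\bu$ is a right $\OO$-comodule, with $x\mapsto x_{[0]}\ot x_{[1]}$ determined by
\[
x_{[0]}(a)\,x_{[1]}=x(a_{(2)})\,a_{(1)}\Ss(a_{(3)}).
\]
The resulting action of $\OO^\circ$ is $\ad$. The formula shows that $\II^\perp\cap\bu$ is an $\OO/\II$-subcomodule, for every Hopf ideal $\II$. It also gives
\begin{equation}\label{eq:straight}
\xi\,x=x_{[0]}\;\xi(x_{[1]}\,-)\qquad(\xi\in\OO^*,\ x\in\bu).
\end{equation}

\section{Quantum subgroups}\label{sec:sub}

Let $M'$ be a subspace of a $G_q$-module $M$. Its \emph{stabilizer ideal} is generated by the $c_{f,m}$ with $m\in M'$ and $f(M')=0$. This is a bi-ideal. It is a Hopf ideal, because over a noetherian ring the inverse of a block triangular matrix is block triangular.

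\subsection{Twisted quantum regular subgroups}
Fix $I\subseteq\tPi$ and put $J=\{i:\alpha_i,-\alpha_i\in I\}$. Let $\JJ_I$ be the sum of the stabilizer ideals of the lines $\CC v_\beta\subseteq L_\beta$ with $\beta\notin I$, and let $B=\OO/\JJ_I$. The ideal $\JJ_I$ is homogeneous, is killed by $D_I$, and has type $(V_I,T)$. Let $P_I^*\subseteq G^*$ be the connected subgroup generated by the maximal torus and the root subgroups for $\beta^*$, $\beta\in I$.

For each $i\notin J$, choose $\beta=\pm\alpha_i$ outside $I$. The line $\CC v_\beta$ defines a group-like element of $B$. By \eqref{eq:key}, it commutes with all elements of degree $(\lambda,\lambda)$. These elements and the one-dimensional $G_q$-modules yield a homomorphism $\chi\mapsto\xi_\chi$ from
\[
X_I^0=\{\chi\in X:\langle\chi,\alpha_i^\vee\rangle=0\text{ for }i\in J\}
\]
to the group-likes of $B$, with $\xi_\chi$ of degree $(\chi,\chi)$. By \eqref{eq:comm},
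\[
Z_I=\sum_{\chi\in X_I^0}Z_B\,\xi_\chi
\]
is a Hopf subalgebra of $B$. It is noetherian by Proposition \ref{prop:kernel}$(i)$, and it is killed by $V_I$. The weights of its comodules fill out $X^*+X_I^0=X_I$.

\begin{prop}\label{prop:reg}
\begin{enumerate}
\item[$(i)$] $B/Z_I$ is a projective left $Z_I$-module.
\item[$(ii)$] $(B/BZ_I^+)^*$ is the algebra $\bu_I$ generated by $V_I$. Every Hopf ideal $\NN$ of $B$ killed by $V_I$ equals $(\NN\cap Z_I)B$.
\item[$(iii)$] $\JJ_I=D_I^\perp$. Hence \eqref{eq:comm} holds in $B$ for $z\in Z_I$, and the degrees $(\lambda,\mu)$ of $Z_I$ satisfy $\lambda-\mu\in Q_I^*$.
\end{enumerate}
\end{prop}

\begin{proof}
$(i)$ For $\sigma=1$, $B$ is finite over a finitely generated central subalgebra, hence residually finite-dimensional. By (S), the finitely generated module $B/Z_I$ is flat, hence projective. Being bigraded, it is a graded summand of a graded free module. This property survives twisting by $\sigma$.

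$(ii)$ By Propositions \ref{prop:sub} and \ref{prop:kernel}, $(B/BZ_I^+)^*$ lies in $\bU(V_I,T)=\sum_t\bu_It$. Each $x\in\bu_It$ satisfies $x(bz)=x(b)t(z)$ for $z\in Z_I$. Now $t$ restricts to the counit of $Z_I$ exactly when $t\in X_I^\perp=\langle K_i^2:i\in J\rangle$, and this group lies in $\bu_I$. This proves the first claim. If $V_I$ kills $\NN$, then $\NN\subseteq BZ_I^+$, and we apply Lemma \ref{lem:descent}$(i)$.

$(iii)$ Let $\beta=\pm\alpha_i\notin I$. The submodule of $L_\beta^{\ot\ell_i}$ generated by $v_\beta^{\ot\ell_i}$ maps onto the simple $G^*$-module with extremal weight $\mp\ell_i\varpi_i$. So the extremal line of that $G^*$-module is a $B$-subcomodule, and its group-like is the $\ell_i$th power of that of $\CC v_\beta$. This has two consequences.

First, the common stabilizer of these lines in $G^*$ is an intersection of two parabolic subgroups, and equals $P_I^*$. It is reduced, as we are in characteristic zero. By (F1), $\JJ_I$ contains the ideal of $P_I^*$. By (F2), that ideal contains $D_I^\perp\cap Z$. So no nonzero element of $Z_B$ is killed by $D_I$.

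Second, $\xi_\chi\in Z_B$ for $\chi\in X_I^0\cap X^*$. So each homogeneous element of $Z_I$ lies in a single $Z_B\xi_\chi$. The homogeneous Hopf ideal $D_I^\perp/\JJ_I$ therefore meets $Z_I$ trivially. It vanishes by $(ii)$.
\end{proof}

\subsection{Quantum subgroups from classical subgroups}
We attach to $I$ a lattice, a torus and a subgroup of that torus:
\begin{gather*}
\Lambda_I=\Sigma_I^\perp+Q_I^*\subseteq X_I,\qquad \overline T=\Hom(\Lambda_I,\CC^\times),\\
R_I=\{t\in\overline T:\ \nu(t)=1\text{ for all }\nu\in Q_I^*\text{ with }h_\nu=1\}.
\end{gather*}
Images under $T\to\overline T$ are marked with a bar. Let $C_I$ be the Hopf subalgebra of $Z_I$ formed by the degrees in $\Lambda_I\times\Lambda_I$.

For $\nu,\nu'\in Q_I^*$ we have $h_\nu\in\Sigma_I$, and $\nu'(h_\nu)=\nu(h_{\nu'})^{-1}$ by \eqref{eq:alt}. So there is an alternating bicharacter $\omega$ of $\Lambda_I/\Sigma_I^\perp$ with $\omega(\nu,\lambda)=\lambda(h_\nu)$ for $\nu\in Q_I^*$. Fix a bicharacter $\tau$ of $\Lambda_I/\Sigma_I^\perp$ with
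\[
\tau(\lambda,\mu)\,\tau(\mu,\lambda)^{-1}=\omega(\lambda,\mu).
\]
For instance, take the upper triangular part of $\omega$ in a decomposition into cyclic groups. Let $C_I^\tau$ be the twist of $C_I$ by $\tau$.

\begin{prop}\label{prop:PI}
We have $C_I^\tau=\OO(P_I)$, where $P_I$ is a connected algebraic group with maximal torus $\overline T$. Its Lie algebra is the quotient of $\Lie P_I^*$ by the central subspace $\ker(\Lie T\to\Lie\overline T)$. For $\beta\in I$, the element $e_\beta=y_\beta\,\tau(\beta^*,-)^{-1}$ is a root vector of weight $\beta^*$.
\end{prop}

\begin{proof}
For $z,b\in C_I$ of degrees $(\lambda,\mu)$ and $(\lambda',\mu')$, relation \eqref{eq:comm} reads $bz=\omega(\lambda,\lambda')\omega(\mu,\mu')^{-1}zb$. So $C_I^\tau$ is commutative. The algebra $Z_I$ has finitely many homogeneous generators that commute up to scalars, and the monomials with degree in $\Lambda_I\times\Lambda_I$ form a finitely generated monoid. Hence $C_I^\tau$ is the coordinate ring of an algebraic group $P_I\supseteq\overline T$.

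Put $s=\tau(\beta^*,-)$. By \eqref{eq:Dy}, $\Delta y_\beta=y_\beta\ot s+s\ot y_\beta$ on $C_I^\tau$, so $e_\beta\in\Lie P_I$. By Proposition \ref{prop:reg}$(iii)$, the algebra generated by $\overline T$ and the $e_\beta$ kills no nonzero element of $C_I$. So $P_I$ is connected, and $\Lie P_I$ is generated by $\Lie\overline T$ and the $e_\beta$.

Extend $\tau$ to a bicharacter of $X$. Up to a scalar, $e_\beta$ is the element $y_\beta$ formed for $\sigma\tau$. For that twist the $h_{\beta^*}$, $\beta\in I$, are trivial on $\Lambda_I$. The relations (F2) among the generators indexed by $I$ persist after tensoring a module with $\xi_\chi$. Hence the $e_\beta$, suitably rescaled, satisfy the ordinary Chevalley--Serre relations. We get a surjection $\Lie P_I^*\to\Lie P_I$.

It remains to see that no root vector lies in its kernel. By (F2), the $e_\beta$ of a fixed sign, as functionals on $Z_I$, generate an algebra with the graded dimension of the corresponding enveloping algebra. A nonzero homogeneous element of it acts nontrivially on some indecomposable $Z_I$-comodule $M$, hence on $M\ot M^*$. The weights of $M\ot M^*$ lie in $Q_I^*$, so it is a $C_I$-comodule.
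\end{proof}

\begin{definition}
A closed subgroup $\Gamma\subseteq P_I$ is \emph{$I$-admissible} if it contains $\overline{\Sigma}_I$ and is normalized by $R_I$. Let $\fa_\Gamma\subseteq C_I$ be its ideal and $\II_\Gamma\subseteq\OO$ the preimage of $\fa_\Gamma B$. Put $A_\Gamma=\OO/\II_\Gamma$ and $\Sigma_\Gamma=\{t\in T:\bar t\in\Gamma\}$.
\end{definition}

\begin{prop}\label{prop:std}
The map $\Gamma\mapsto\II_\Gamma$ is a bijection from the $I$-admissible subgroups to the Hopf ideals that contain $\JJ_I$ and are killed by $V_I$. Both it and its inverse reverse inclusions. Moreover:
\begin{enumerate}
\item[$(i)$] $\II_\Gamma$ has type $(V_I,\Sigma_\Gamma)$;
\item[$(ii)$] $\II_\Gamma\cap Z$ is stable under all $r_\eta$;
\item[$(iii)$] $A_\Gamma$ is a flat left $Z_{A_\Gamma}$-module.
\end{enumerate}
\end{prop}

\begin{proof}
A Hopf ideal of $C_I$ or of $C_I^\tau$ killed by $\Sigma_I$ is stable under left and right translation by $\Sigma_I$. So it is graded by $(\Lambda_I/\Sigma_I^\perp)^2$, and it is a Hopf ideal for both products. These ideals thus correspond to the closed subgroups $\Gamma\supseteq\overline\Sigma_I$. Also, $R_I$ normalizes $\Gamma$ if and only if $\fa_\Gamma$ is stable under all $r_\eta$. Indeed, both conditions say that $\fa_\Gamma$ is graded by the value of $h_{\lambda-\mu}$.

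Let $\Gamma$ be $I$-admissible. By \eqref{eq:comm}, $B\fa_\Gamma\subseteq\fa_\Gamma B$. So $\fa_\Gamma B$ is a Hopf ideal, and it is killed by $V_I$. By Proposition \ref{prop:reg}$(i)$, $C_I$ is a direct summand of the left $C_I$-module $B$. Hence $\fa_\Gamma B\cap C_I=\fa_\Gamma$, and the map is injective. Claim $(i)$ is clear.

Conversely, let $\NN$ be a Hopf ideal of $B$ killed by $V_I$, hence by $\Sigma_I$. Put $\fa'=\NN\cap Z_I$ and $\fa=\NN\cap C_I$. We know that $\NN=\fa'B$. The algebra $Z_I$ is graded by $X_I/\Lambda_I$, with neutral component $C_I$. The ideal $\fa'$ is graded, since it is stable under translation by $\Sigma_I$. Each component of $Z_I$ is a nonzero subcoalgebra, so it contains some $z$ with $\eps(z)=1$. For $a\in\fa'$ in that component, $a=(a\Ss(z_{(1)}))z_{(2)}\in\fa Z_I$. Hence $\NN=\fa B$.

We claim that $r_\eta(\fa')\subseteq\fa'$. Choose a $G_q$-module with a weight basis $(w_k)$ in which $w_1$ has weight $\eta$, and let $b_{jk}\in B$ be its coefficients. For $z\in\fa'$, relation \eqref{eq:comm} gives $r_\eta(z)b_{1k}=b_{1k}(s_k\rightharpoonup z)\in\NN$, with $s_k\in\Sigma_I$. Since $\sum_kb_{1k}\Ss(b_{k1})=1$, we get $r_\eta(z)\in\NN$. So $\fa=\fa_\Gamma$ for an $I$-admissible $\Gamma$, and $(ii)$ holds.

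Finally, $A_\Gamma=(Z_I/\fa')\ot_{Z_I}B$ is flat over $Z_I/\fa'=\sum_\chi Z_{A_\Gamma}\xi_\chi$. Each summand is a simple relative Hopf module, because a Hopf algebra has no proper nonzero subspace that is both a left ideal and a left coideal. So the sum is a direct sum of some of them, and it is free over $Z_{A_\Gamma}$. This proves $(iii)$.
\end{proof}

\subsection{Quantum subgroups from admissible subspaces}
Let $W$ be admissible and $I=I(W)$. Let $N_I$ be the closed normal subgroup of $P_I$ generated by the root subgroups, so that $P_I=N_I\overline T$. Define
\[
P_W=N_I\,\overline{T}_W\subseteq P_I.
\]
If $W=V_I$, then $P_W=P_I$.

\begin{lemma}\label{lem:stab}
The preimage of $P_W$ in $T$ is $T_W$. Let $\Sigma_W\subseteq\Sigma\subseteq T_W$, and let $\Gamma$ be $I$-admissible. Then $\bu(W,\Sigma)$ is an $A_\Gamma$-subcomodule of $\bu$ if and only if $\Gamma\subseteq P_W$.
\end{lemma}

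\begin{proof}
Put $\bu'=\bu(W,\Sigma)$ and let $\beta\in I$. The adjoint actions of $x_\beta$ and $T_W$ preserve both $\bU(W,\Sigma)$ and $\bu$, hence $\bu'$. By \eqref{eq:ady}, $\ad(y_\beta)$ annihilates $\Sigma\cap T_0$ and maps $W$ into $\bu'$. For the latter, note that if $x_{-\beta}$ occurs in an element of $W$, then $g_\beta g_{-\beta}\in\Sigma\cap T_0$. So $\ad(y_\beta)$ preserves $\bu'$, by \eqref{eq:Dy}.

Let $\II'$ be the sum of $\JJ_I$ and the stabilizer ideal of $\bu'\subseteq\bu$. It is killed by the $x_\beta,y_\beta$ with $\beta\in I$. Since $\bu'\cap V=W$, we have $\II'^\perp\cap T=T_W$. By Proposition \ref{prop:std}, $\II'=\II_{\Gamma'}$ with $\Sigma_{\Gamma'}=T_W$. As $\tau(\beta^*,-)\in\overline\Sigma_I$, we have $e_\beta\in\Lie\Gamma'$. So $\Gamma'\supseteq N_I$, and $\Gamma'=N_I(\Gamma'\cap\overline T)=P_W$. Finally, $\bu'$ is an $A_\Gamma$-subcomodule exactly when $\II'\subseteq\II_\Gamma$.
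\end{proof}

\begin{definition}\label{def:pair}
A \emph{subgroup pair} $(W,\Gamma)$ consists of
\begin{itemize}
\item[$\triangleright$] an admissible subspace $W\subseteq V$;
\item[$\triangleright$] a closed subgroup $\Gamma\subseteq P_W$ that contains $\overline\Sigma_W$ and is normalized by $R_{I(W)}$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:constr}
Let $(W,\Gamma)$ be a subgroup pair and $I=I(W)$. There is a Hopf ideal $\II_{W,\Gamma}$ of $\OO$ with
\[
\II_{W,\Gamma}^\perp=\bu(W,\Sigma_\Gamma)\,\II_\Gamma^\perp.
\]
It has type $(W,\Sigma_\Gamma)$, and $\II_{W,\Gamma}+\JJ_I=\II_\Gamma$.
\end{theorem}

\begin{proof}
Put $\Sigma=\Sigma_\Gamma$. By Lemma \ref{lem:stab}, $\Sigma_W\subseteq\Sigma\subseteq T_W$, and $\bu'=\bu(W,\Sigma)$ is an $A_\Gamma$-subcomodule of $\bu$. Let $\II$ be the kernel of the map
\[
\psi:\OO\xrightarrow{\ \Delta\ }\OO\ot\OO\longrightarrow\bu'^*\ot A_\Gamma.
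\]
Since $\dim\bu'<\infty$, we have $\II^\perp=\bu'\,\II_\Gamma^\perp$. This is a subalgebra of $\OO^*$ by \eqref{eq:straight}, so $\II$ is a coideal. It also equals $\bU(W,\Sigma)\,\II_\Gamma^\perp$. So $\II$ is the kernel of an algebra map $\OO\to(\OO/\bU(W,\Sigma)^\perp)\ot A_\Gamma$. Both factors of this last product are stable under the transpose of $\Ss$, hence so is $\II^\perp$. Thus $\II$ is a Hopf ideal contained in $\II_\Gamma$. Put $A=\OO/\II$.

By Proposition \ref{prop:kernel}$(ii)$, $\psi(az)=\psi(a)(1\ot z)$ for $z\in Z$. Hence $\II\cap Z=\II_\Gamma\cap Z$, and $\psi$ induces a monomorphism $A\to\bu'^*\ot A_\Gamma$ in $\mathcal M^{A_\Gamma}_{Z_A}$. By Proposition \ref{prop:std}$(iii)$ and Lemma \ref{lem:descent}$(ii)$, it stays injective modulo $Z_A^+$. Dualizing,
\[
\II^\perp\cap\bu=\bu'\,(\II_\Gamma^\perp\cap\bu)=\bu'\,\bu(V_I,\Sigma)=\bu'.
\]
So $\II^\perp\cap V=W$ and $\II^\perp\cap T_0=\Sigma\cap T_0$.

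Now $\II+\JJ_I\subseteq\II_\Gamma$, and these two ideals have the same intersection with $Z$. The first has type $(V_I,\Sigma')$ with $\Sigma'\cap T_0=\Sigma\cap T_0$, so their annihilators in $\bu$ agree. This is all that the proof of Corollary \ref{cor:rigid} requires of the types, and flatness holds by Proposition \ref{prop:std}. Hence $\II+\JJ_I=\II_\Gamma$. Since $T$ kills $\JJ_I$, we get $\II^\perp\cap T=\Sigma$.
\end{proof}

\subsection{Parametrization of quantum subgroups}
Theorem \ref{thm:constr} and Proposition \ref{prop:std} show that $\II_{W,\Gamma}$ determines $(W,\Gamma)$. The following converse completes the proof of Theorem \ref{main}.

\begin{theorem}\label{thm:conv}
Every Hopf ideal of $\OO$ equals $\II_{W,\Gamma}$ for some subgroup pair.
\end{theorem}

Fix a Hopf ideal $\II$ of type $(W,\Sigma)$, and put $A=\OO/\II$ and $I=I(W)$. By Proposition \ref{prop:std}, $\II+\JJ_I=\II_\Gamma$ for an $I$-admissible $\Gamma$ with $\Sigma_\Gamma=\Sigma$. We need two lemmas.

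\begin{lemma}\label{lem:nil}
The image of $\JJ_I$ in $A$ is nilpotent.
\end{lemma}

\begin{proof}
As $A$ is noetherian, it suffices to show that $\JJ_I$ lies in every prime ideal $\mathfrak P\supseteq\II$. Let $\beta\in\tPi$, $L=L_\beta$ and $v=v_\beta$. Suppose that $c_f\notin\mathfrak P$ for some $f$ with $f(v)=0$. We must show that $x_\beta$ kills $\II$. By symmetry we take $\beta=-\alpha_i$, and we use the notation of \S\ref{ss:R}.

By \eqref{eq:key}, $N=\{f\in L^*:c_f\in\mathfrak P\}$ is an $\OO$-submodule of $L^*$. So $N^\perp\subseteq L$ is stable under $l(\OO)$, and $N^\perp\not\subseteq\CC v$ by assumption.

\emph{Step 1: $N^\perp$ contains $F_iv$.} By \eqref{eq:r}, $l(\OO)$ contains elements $E_j'=E_jt_j$ with $t_j\in T$, for all $j$. They generate a nilpotent algebra of operators on $L$. By Lemma \ref{lem:curtis}$(ii)$ their common kernel is $\CC v$, so $v\in N^\perp$. For the same reason there is $m\in N^\perp\setminus\CC v$ with $E_j'm\in\CC v$ for all $j$. A component of $m$ of weight other than $\varpi_i$ or $\varpi_i-\alpha_j$ is annihilated by all the $E_j$, hence is zero. Since $F_jv=0$ for $j\ne i$, we get $m\in\CC v+\CC F_iv$. So $F_iv\in N^\perp$.

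\emph{Step 2: a translate of $\II$ annihilates $L^*/N$.} By triangularity, $L^*/N$ has a one-dimensional submodule. Let it be spanned by $f_0$, with character $\chi\in T$. Put $c=c_{f_0}$, and let $\theta$ be the automorphism $b\mapsto\chi(b_{(1)})b_{(2)}$ of $\OO$. By \eqref{eq:key},
\[
c\,\theta(b)\equiv(\kappa\rightharpoonup b)\,c\pmod{\mathfrak P}.
\]
So $c$ is a nonzero normal element of the prime ring $\OO/\mathfrak P$. It is therefore regular, and we may invert it. In the localization, \eqref{eq:key} gives
\[
c^{-1}c_{b\cdot f}=\theta(b_{(1)})\,c^{-1}c_f\,\Ss(b_{(2)})=\ad(\theta(b))(c^{-1}c_f).
\]
The right side vanishes if $\theta(b)\in\II$, because $\II$ is a Hopf ideal inside $\mathfrak P$. So $\theta^{-1}(\II)$ annihilates $L^*/N$.

\emph{Step 3.} By the two steps, $l(b)F_iv=0$ for $b\in\theta^{-1}(\II)$. By \eqref{eq:r}, the coefficient of $v$ in $l(b)F_iv$, as a function of $b$, is a nonzero multiple of $F_it$ for some $t\in T$. Hence $\chi^{-1}F_it$ kills $\II$. Equivalently, $x_\beta t'\in\II^\perp\cap\bU$ for some $t'\in T$. This intersection is a Hopf subalgebra, and $\Delta(x_\beta t')=x_\beta t'\ot t'+g_\beta t'\ot x_\beta t'$. So it contains $t'$, and then $x_\beta$.
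\end{proof}

\begin{lemma}\label{lem:cartier}
We have $\II\cap Z=\II_\Gamma\cap Z$, and $A$ is a flat left $Z_A$-module.
\end{lemma}

\begin{proof}
Let $\fb=\II_\Gamma\cap Z$, and let $\fn$ be its image in $Z_A$. This is a Hopf ideal, nilpotent by Lemma \ref{lem:nil}. Suppose that $\fn\neq0$. Then $\fn/\fn^2$ is a nonzero free right $Z_A/\fn$-module, so $E=\fn/\fn Z_A^+$ is nonzero.

By Proposition \ref{prop:std}$(ii)$, $\fb=\bigoplus_{g\in T}\fb_g$, where $\fb_g$ involves only the degrees $(\lambda,\mu)$ with $h_{\lambda-\mu}=g$. We claim that
\begin{equation}\label{eq:conormal}
az\equiv g(a)\,z\pmod{\fb Z^+}\qquad(a\in Z,\ z\in\fb_g).
\end{equation}
Let $a$ have degree $(\lambda',\mu')$. If $\lambda'-\mu'\notin Q_I^*$, then $a\in\JJ_I\cap Z\subseteq\fb$, and both sides vanish. Otherwise \eqref{eq:comm} gives $az=z'a\equiv\eps(a)z'$, where $z'=r_{\lambda'}(s\rightharpoonup z)$ with $s\in\Sigma_I$, so that $z'\in\fb$. If $\eps(a)\ne0$, then $\lambda'=\mu'$ and $z'=\lambda'(g)z$. This proves \eqref{eq:conormal}.

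Choose $g$ such that $\fb_g$ has nonzero image in $E$. By \eqref{eq:conormal}, $g$ kills $\fb$, and there is a nonzero functional $x$ on $E$ with $x(az)=g(a)x(z)$. Extend $g$ and $x$ by zero to the graded Hopf algebra $\bigoplus_k\fn^k/\fn^{k+1}$. In its finite dual, $g$ is group-like and $\Delta x=x\ot1+g\ot x$.

Conjugation by $g$ preserves each $\fb_{g'}$. If $g'$ and $g$ differ on $X^*$, then $x$ vanishes on $\fb_{g'}$, by \eqref{eq:conormal}. If they agree, conjugation by $g$ is trivial on $\fb_{g'}$, because $\nu(h_\nu)=1$. Hence $gx=xg$, and
\[
\Delta(x^k)=\sum_j\binom kj\,x^jg^{k-j}\ot x^{k-j}.
\]
The component of bidegree $(1,k-1)$ is $k\,xg^{k-1}\ot x^{k-1}$. By induction, $x^k\ne0$ for all $k$. But $x^k$ is supported on $\fn^k/\fn^{k+1}$, which is zero for large $k$. This contradiction shows that $\fn=0$.

So $Z_A=Z_{A_\Gamma}$. The powers of $\II_\Gamma/\II$ form a finite filtration of $A$ whose factors are free left $A_\Gamma$-modules. They are flat over $Z_A$ by Proposition \ref{prop:std}$(iii)$, and hence so is $A$.
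\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
By \S\ref{ss:adj}, $\bu(W,\Sigma)=\II^\perp\cap\bu$ is an $A$-subcomodule of $\bu$, hence an $A_\Gamma$-subcomodule. Lemma \ref{lem:stab} gives $\Gamma\subseteq P_W$. As $\Sigma_W\subseteq\Sigma=\Sigma_\Gamma$, the pair $(W,\Gamma)$ is a subgroup pair.

The three Hopf ideals $\II$, $\II_{W,\Gamma}$ and $\II+\II_{W,\Gamma}$ have type $(W,\Sigma)$, and each has sum $\II_\Gamma$ with $\JJ_I$. By Lemma \ref{lem:cartier}, they have the same intersection with $Z$, and their quotients are flat over its image. By Corollary \ref{cor:rigid}, they are equal.
\end{proof}

\subsection{Properties of the quotients and comparison with earlier work}
Write $A_{W,\Gamma}=\OO/\II_{W,\Gamma}$.

\begin{prop}\label{prop:props}
\begin{enumerate}
\item[$(i)$] $\II_{W,\Gamma}\supseteq\II_{W',\Gamma'}$ if and only if $W\subseteq W'$ and $\II_\Gamma\supseteq\II_{\Gamma'}$. When $I(W)=I(W')$, the last condition means $\Gamma\subseteq\Gamma'$.
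\item[$(ii)$] With $I=I(W)$, and allowing infinite values,
\[
\dim A_{W,\Gamma}=|\Gamma|\,[X:\Lambda_I]\,\dim\BB(W).
\]
\end{enumerate}
\end{prop}

\begin{proof}
$(i)$ The conditions are sufficient, since $\II_{W,\Gamma}^\perp$ is generated by $W$ and $\II_\Gamma^\perp$. They are necessary by Theorem \ref{thm:constr}, since $W\subseteq W'$ implies $\JJ_{I(W)}\supseteq\JJ_{I(W')}$.

$(ii)$ Put $A=A_{W,\Gamma}$ and $\Sigma=\Sigma_\Gamma$. The image $Y$ of $Z_I$ in $A_\Gamma$ is strongly graded by $X_I/\Lambda_I$, with neutral component of dimension $|\Gamma|$. The algebras $A$, $A_\Gamma$ and $Y$ are finite modules over $Z_A$. So both sides are finite or both are infinite. In the finite case, the Nichols--Zoeller theorem and Proposition \ref{prop:reg}$(ii)$ give
\begin{gather*}
\dim A_\Gamma=\dim Y\cdot\dim\bu_I=|\Gamma|\,[X_I:\Lambda_I]\cdot[X:X_I]\dim\BB(V_I),\\
\frac{\dim A}{\dim A_\Gamma}=\frac{\dim\bu(W,\Sigma)}{\dim\bu(V_I,\Sigma)}=\frac{\dim\BB(W)}{\dim\BB(V_I)}.\qedhere
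\end{gather*}
\end{proof}

In the setting of \cite{AG,GG}, the answer is simple once $\ell\geq5$.

\begin{cor}\label{cor:odd}
Let $q$ have odd order $\ell\ge5$, prime to all $d_i$, and let $\sigma^\ell=1$. Then the Hopf ideals of $\OO$ correspond bijectively to the pairs $(I,\Gamma)$, with $I\subseteq\tPi$ and $\Gamma$ any closed subgroup of $P_I$. The maximal torus of $P_I$ is $T/\Sigma_I$.
\end{cor}

\begin{proof}
Here $h_\nu=1$ for all $\nu$, so $R_I$ is central. By \eqref{eq:alt}, $\Lambda_I=\Sigma_I^\perp$, so $\overline\Sigma_I$ is trivial. Now apply Lemma \ref{lem:adm} and Theorem \ref{main}.
\end{proof}

\begin{rmk}\label{rmk:AG}
In Corollary \ref{cor:odd}, $P_I$ is a finite cover of the regular subgroup $P_I^*$. The data $(I_+,I_-,N,\Gamma,\gamma,\delta)$ of \cite{AG,GG} treat this cover as split, on the basis of \cite[Lemma 1.10]{AG}. But it is connected. For example, take $G=SL_2$, $I_\pm=\emptyset$, $N$ as large as possible, and $\Gamma\subseteq T$ cyclic of order $\ell$. According to \cite[Theorem 2.17]{AG} and its twisted version in \cite{GG}, this datum should give an $\ell$-dimensional Hopf quotient of $\CC[a^{\pm1}]$ generated by $a^\ell$. None exists, because $a^\ell=1$ in the only quotient of that dimension.
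\end{rmk}

\begin{exa}\label{ex:3}
Let $G=SL_4$ and $\ord q=3$. Let $\sigma=q^{b}$, where $b$ is the alternating integral form with
\[
b(\varpi_1,\varpi_2)=0,\qquad b(\varpi_1,\varpi_3)=1,\qquad b(\varpi_2,\varpi_3)=-1.
\]
This twist is allowed in \cite{GG}. Since $\alpha_1-\alpha_2\equiv\varpi_3$ modulo $3X$, we get $g_{\alpha_1}=g_{\alpha_2}=:g$ and $\alpha_1(g)=\alpha_2(g)=q^2$. So every line $W=\CC(x_{\alpha_1}+cx_{\alpha_2})$, $c\in\CC^\times$, is admissible. The pairs $(W,\langle g\rangle)$ give a one-parameter family of $9$-dimensional quotients. Their duals are Hopf subalgebras of the Frobenius--Lusztig kernel of \cite{GG} that lie outside the finite list given there.
\end{exa}

\begin{exa}\label{ex:sl2}
Let $G=SL_2$ and $\ord q=2m\ge4$. For $W=V$ we have $P_W=PGL_2$, and $R_{\tPi}$ is generated by the class of $\operatorname{diag}(1,-1)$. So the subgroups of $PGL_2$ that occur are exactly those normalized by this element. This condition is not part of \cite[Definition 3.5.1]{GV}. It can be checked by hand. Let $r$ be the conjugation in question, acting on $\OO(PGL_2)\subseteq\OO$. Each standard generator $x\in\{a,b,c,d\}$ satisfies $xz=r(z)x$. Since $ad-qbc=1$, any ideal containing $z$ contains $r(z)$.

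If $\ord q=4$, every line in $V$ is admissible. Each line other than $\CC x_{\pm\alpha}$ has $\Sigma_W=T_W=\langle K\rangle$, and gives exactly one quotient, of dimension $8$. This is the non-pointed, non-semisimple Hopf algebra in \c Stefan's list \cite{St}.
\end{exa}

\begin{exa}
Let $G=SL_3$, and suppose that $\sigma(\alpha_1,\alpha_2)/\sigma(\alpha_2,\alpha_1)$ is not a root of unity. Then $\Sigma_{\tPi}=T$ and $P_{\tPi}=PGL_3$. The quotients with $W=V$ correspond to the closed subgroups of $PGL_3$ that contain the maximal torus.
\end{exa}

\end{document}
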